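# On finite simple groups acting on homology 4-spheres: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Mecchia and Zimmermann showed that $\mathbb A_5$ and $\mathbb A_6$ are the only finite nonabelian simple groups acting smoothly on a homology 4-sphere. Their proof depends on the Gorenstein–Harada classification of the simple groups of sectional 2-rank at most four. We give a proof by Smith theory and textbook group theory: every involution fixes a 2-sphere, and a count of elements then shows that the group has order 60 or 360. We also recover their list of nonsolvable groups.*

## 1. Introduction

We consider a finite group $G$ acting on a homology 4-sphere $M$, that is, on a closed smooth 4-manifold with the integer homology of $S^4$. Actions are smooth, faithful and orientation-preserving, and simple groups are nonabelian. The purpose of this paper is a new proof of the main result of [MeZ1].

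**1.1 Theorem.** *A finite simple group acts on a homology 4-sphere if and only if it is isomorphic to $\mathbb A_5$ or $\mathbb A_6$.*

Both groups act on the unit sphere of the hyperplane $\sum x_i=0$ in $\mathbb R^6$, so only the necessity has to be proved. The lemmas used for this also give a short derivation of the second theorem of [MeZ1]. Here $\mathbb A_5^*$ is the binary dodecahedral group.

**1.2 Theorem.** *A finite nonsolvable group $G$ acting on a homology 4-sphere satisfies one of the following:*

*a) $G$ is an extension of a normal subgroup $(\mathbb Z_2)^4$ by $\mathbb A_5$ or $\mathbb S_5$;*

*b) $G\cong\mathbb A_6$ or $G\cong\mathbb S_6$;*

*c) a subgroup of index at most two is isomorphic to $\mathbb A_5\times C$ with $C$ cyclic or dihedral, to $\mathbb A_5^*\times_{\mathbb Z_2}\mathbb A_5^*$, or to $\mathbb A_5^*\times_{\mathbb Z_2}C$ with $C$ a solvable group acting freely and orientation-preservingly on $S^3$.*

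The proof of Theorem 1.1 in [MeZ1] bounds the sectional 2-rank, using the Dotzel–Hamrick theorem. It then applies the classification [GH], a memoir of more than 400 pages, and eliminates the groups in that list with the help of the Atlas. The later papers [MeZ2] and [CKS] build on the theorem, and the survey [Z] points out its dependence on [GH].

The proof below uses none of these tools, nor the odd order theorem, nor any result on homology 3-spheres. Its main geometric observation is that the fixed 2-spheres of two involutions always meet. In a simple group this severely restricts the involutions with isolated fixed points, and we show that there are none. The elements of the group can then be counted.

We close the introduction with the origins of the ideas. The use of the Borel formula comes from [MeZ1]. The embedding in Lemma 2.1 is [MeZ2, Lemma 3], which we prove differently, and Lemma 2.2 b) is close to [CKS, Lemma 1.1]. Lemma 3.2 adapts Blichfeldt's method of examining two conjugate elements of a linear group. Lemma 3.4 is a special case of Glauberman's $Z^*$-theorem [Gl], for which we give a direct argument. The geometry of commuting involutions in Lemma 3.5 is of the kind studied by Fischer and Aschbacher (see [As]). The final count follows the classical enumeration of the finite subgroups of $\mathrm{SO}(3)$ and the counting methods of [BSW] and [Be].

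## 2. Preliminary results

We write $C(\cdot)$ and $N(\cdot)$ for centralizers and normalizers in $G$, and we fix an invariant Riemannian metric. The stabilizer $G_x$ of a point is then a subgroup of $\mathrm{SO}(4)$. The finite subgroups of $\mathrm{SO}(3)$ are cyclic, dihedral, $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$.

By Smith theory [Br] and the Lefschetz formula, an element of prime order fixes a 2-sphere or exactly two points. The same follows for every $g\ne1$, since $\mathrm{Fix}(g)$ has Euler characteristic two and lies in the fixed point set of a power of prime order. In the first case we call $g$ a *rotation*. In the second case we call the two points the *poles* of $g$.

An involution with poles is a *point involution*, and $D$ denotes the set of these. A point involution acts as $-I$ at its poles. So it commutes with every element fixing one of them, and distinct point involutions have no common pole.

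For a four-group $V$ without a fixed point, the Borel formula [Bo, XIII.2.3] reads $5=\sum_{1\neq v\in V}(\dim \mathrm{Fix}(v)+1)$. Hence:

**(B)** If an involution $u$ commutes with $z\in D$ and exchanges its poles, then exactly one of $u$ and $uz$ lies in $D$.

From group theory we need the following (see [I1], [I2]).

**(T1)** (Burnside) Let $P$ be an abelian Sylow subgroup. Elements of $P$ which are conjugate in $G$ are conjugate in $N(P)$. If $G$ is perfect, no nontrivial element of $P$ is central in $N(P)$. A group with cyclic Sylow 2-subgroups has a normal 2-complement.

**(T2)** (Thompson) Let $G$ be perfect, $S$ a Sylow 2-subgroup and $X$ a nonempty union of classes of involutions. No homomorphism from $S$ to an abelian group is constant and nontrivial on $X\cap S$. (Its transfer would take the same value on $X$, since an involution fixes an odd number of cosets of $S$.)

**(T3)** (Baer–Suzuki) An involution which generates a 2-group with each of its conjugates lies in a normal 2-subgroup.

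We also use that a Frobenius group is not simple, and that a simple group of order 60 or 360 is $\mathbb A_5$ or $\mathbb A_6$, respectively (see [Co]).

If $F$ is the fixed sphere of a rotation, we denote its setwise stabilizer by $G_F$ and its pointwise stabilizer by $K_F$.

**2.1 Lemma.** *There is an embedding $(\nu,\rho):G_F\to \mathrm O(2)\times \mathrm O(3)$ with $\det\nu=\det\rho$, such that $\rho$ describes the action on $F$ and the stabilizer of each point of $F$ acts on the normal plane by $\nu$. The involutions of $G_F$ are of the following forms:*

- *rotations: $(-I,I)$, $(I,\text{half-turn})$, $(\text{reflection},\text{reflection})$;*
- *point involutions: $(-I,\text{half-turn})$, $(\text{reflection},-I)$.*

We call involutions of the last form *antipodal* on $F$. Note that $K_F=\ker\rho$ is cyclic and that $G_F=N(\langle g\rangle)$ for $1\ne g\in K_F$. The subgroup $G_F^+=\ker\det\nu$ centralizes $K_F$, and the other elements of $G_F$ invert $K_F$.

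*Proof.* A finite group action on a 2-sphere is conjugate to an orthogonal one; this gives $\rho$.

The normal bundle of $F$ has Euler number $F\cdot F=0$, so the curvature of an invariant metric connection is exact. Averaging a primitive (with signs for the elements reversing the normal orientation) and subtracting it gives an invariant flat connection. As $F$ is simply connected, the parallel sections form a plane, and $\nu$ is the action on this plane.

An involution with a fixed point on $F$ can be recognized in the tangent space at that point. An antipodal involution has all its fixed points in $M-F$, which is a homology circle. By Smith theory it cannot fix a 2-sphere. ∎

**2.2 Lemma.** *Let $g\neq1$ have odd order.*

*a) The group $C(g)$ is a central extension of a cyclic group by a subgroup $L(g)$ of $\mathrm{SO}(3)$. If $g$ is a rotation with sphere $F$, then $L(g)=\rho(G_F^+)$. If $g$ has poles and $L(g)$ contains a four-group, then $D\ne\emptyset$. In particular, the subgroups of odd order of $C(g)$ and the Sylow subgroups of odd order of $G$ are abelian.*

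*b) Suppose that $g$ has poles and prime order $p$, and that $g^u=g^e$. Then $e^2\equiv1 \pmod p$ if $u$ fixes the poles, and $e^2\equiv-1 \pmod p$ if $u$ exchanges them.*

*c) Let $A$ be an abelian subgroup of odd order and $p$ a prime dividing $|A|$. Then $\mathrm{Fix}(A)$ is a 2-sphere or a pair of points. At most two subgroups of order $p$ in $A$ are generated by rotations, and exactly two if $A$ contains $(\mathbb Z_p)^2$. For some $x\in A$ of order $p$, the index of $N(A)\cap C(x)$ in $N(A)$ divides four.*

*Proof.* a) For a rotation, $C(g)=G_F^+$. Suppose that $g$ has poles. If an element of $C(g)$ exchanged them, so would one of 2-power order, say $u$. But a fixed point of $ug$ is fixed by both $u$ and $g$, a contradiction.

So $C(g)$ fixes the poles. At a pole $g$ has no real eigenvalue, so $C(g)$ preserves a complex structure and lies in $\mathrm U(2)$. Let $L(g)$ be its image in $\mathrm{PU}(2)=\mathrm{SO}(3)$. Lifts of two generators of a four-group have commutator $-I$.

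b) The complement $Y$ of the poles has the cohomology of $S^3$. The transgression $H^3(Y;\mathbb Z)\to H^4(\langle g\rangle;\mathbb Z)=\mathbb Z_p$ is onto, as one sees on a small sphere around a pole. The element $u$ acts on the target by $e^{\pm2}$. It acts on the source by $1$ or $-1$ according as it fixes or exchanges the poles.

c) The group $A$ acts on the fixed point set of one of its nontrivial elements, either trivially or as a cyclic group of rotations of $S^2$. This gives $\mathrm{Fix}(A)$. At a fixed point, $A$ lies in $\mathrm{SO}(2)\times \mathrm{SO}(2)$, and its rotations are its nontrivial elements in the two factors. This gives the second assertion.

If $A$ contains a rotation $x$ of order $p$, a subgroup of index at most two in $N(A)$ normalizes $\langle x\rangle$ and acts on it by $\pm1$. Otherwise $A$ has only one subgroup $\langle x\rangle$ of order $p$, and b) applies. ∎

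**2.3 Lemma.** *a) Two involutions which are rotations have a common fixed point.*

*b) The product of two distinct point involutions is a rotation, and both are antipodal on its sphere.*

*Proof.* Let $u\ne v$ be involutions of the same kind, and put $g=uv$.

Suppose that $g$ is a rotation with sphere $F$. Then $u$ and $v$ preserve $F$ and act on it in the same way. If they are rotations, they have a fixed point on $F$ by Lemma 2.1. If they are point involutions, they have none, since it would be a common pole.

Now suppose that $g$ has poles. It suffices to show that $u$ and $v$ fix them: this proves a), and in case b) it is a contradiction. If they do not, both exchange the poles. Let $g_0$ be a power of $g$ of prime order, odd if possible.

- If $g_0$ has poles and odd order, then $g_0^u=g_0^{-1}$ contradicts Lemma 2.2 b).
- If $g_0\in D$, then $g$ has 2-power order, so $ug_0$ equals $v$ or is conjugate to $u$. This contradicts (B).
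- If $g_0$ is a rotation, apply Lemma 2.1 to its sphere. There $\nu(g)$ and $\rho(g)$ are nontrivial of determinant one. If $\rho(u)$ and $\rho(v)$ are half-turns, then $\nu(u)=\nu(v)$. Otherwise $\rho(u)$ and $\rho(v)$ are both $-I$, or both the reflection exchanging the poles. Thus $\nu(g)=I$ or $\rho(g)=I$, a contradiction. ∎

**2.4 Lemma.** *Let $z_1,\dots,z_r$ be distinct commuting point involutions. Then $r\le5$, and:*

- *if $r=3$, their product is a rotation having a common fixed point with each $z_i$;*
- *if $r=4$, their product is a fifth point involution;*
- *if $r=5$, they generate a self-centralizing group $E\cong(\mathbb Z_2)^4$, whose involutions are the five $z_i$ and the ten rotations $z_iz_j$.*

*Proof.* Let $r\geq2$, and apply Lemma 2.1 to the sphere of $z_1z_2=(-I,I)$, on which $z_1$ and $z_2$ are antipodal. The only reflections of the plane commuting with $\nu(z_1)$ are $\pm\nu(z_1)$, so no other $z_i$ is antipodal. Hence $z_3,\dots,z_r$ have the form $(-I,\text{half-turn})$, with mutually perpendicular axes.

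All assertions can now be read off, using the symmetry in the $z_i$. For $r=5$, the group $E$ consists of all diagonal matrices of determinant one, in suitable coordinates. ∎

## 3. Proof of Theorem 1.1

In this section $G$ is simple and $S$ is a Sylow 2-subgroup. The main step is the following.

**3.1 Proposition.** *Every involution of $G$ is a rotation.*

We begin with a consequence of Lemma 2.3.

**3.2 Lemma.** *If an involution $t$ has fixed sphere $F$, then $K_F=\langle t\rangle$. Hence the product of two distinct point involutions has order two or odd order.*

*Proof.* Suppose that $|K_F|\ge4$, and let $t'$ be a conjugate of $t$, with sphere $F'$. By Lemma 2.3 a), $K_F$ and $K_{F'}$ lie in a common point stabilizer.

The double covering $\mathrm{SO}(4)\to \mathrm{SO}(3)\times \mathrm{SO}(3)$ maps a rotation around a plane to a pair of rotations through the same angle. In a finite subgroup of $\mathrm{SO}(3)$, two axes of even order at least four are equal or perpendicular. So the images of $t$ and $t'$ commute in both factors, and $(tt')^2=\pm I$. This contradicts (T3).

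The second assertion follows from Lemma 2.3 b). ∎

In particular, the point involutions in $S$ commute. Let $r$ be their number.

**3.3 Lemma.** *If $D\ne\emptyset$, then $D$ is a single conjugacy class, and $r=1$ or $r=5$.*

*Proof.* Let $X\subseteq D$ be a union of classes. The product $t$ of the elements of $X\cap S$ is central in $S$.

If $|X\cap S|=2$, both elements are antipodal on $\mathrm{Fix}(t)$, and $\det\nu$ contradicts (T2). If $|X\cap S|=4$, then $t\in D$ and all four elements exchange its poles. The action of $S$ on these poles contradicts (T2).

Suppose that $r=3$, and take $X=D$. By Lemma 2.4, the three elements have the form $(-I,\text{half-turn})$ with respect to $\mathrm{Fix}(t)$, and their half-turns lie in a four-group. No element of $S$ is antipodal, as it would be a fourth point involution. So by Lemma 3.2, $g\mapsto\det\rho(g)\cdot\rho(g)$ embeds $S/\langle t\rangle$ in the normalizer $\mathbb S_4$ of this four-group in $\mathrm{SO}(3)$. Hence $|S|\le16$.

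The three elements generate a subgroup of order eight, which $\nu$ maps onto $\{\pm I\}$. So $\nu(S)$ has order at most four and is abelian, contrary to (T2).

Thus $r=1$ or $r=5$. If $D$ were not a single class, then $r=5$, and a class or its complement in $D$ would meet $S$ in two or four elements. ∎

The next lemma may be skipped by a reader who prefers to quote the $Z^*$-theorem.

**3.4 Lemma.** *The case $r=1$ does not occur.*

*Proof.* Suppose that $r=1$. Distinct point involutions do not commute, so their products have odd order, and a point involution is central in every 2-subgroup containing it. By (B):

$(*)$ an involution commuting with a point involution fixes its poles.

Let $z\in D$ have poles $x,y$. Suppose first that a rotation $g$ fixes $x$; we may assume that $g$ has prime order. Then $g$ commutes with $z$ and fixes $y$. Let $z\ne z'\in D$, and put $F=\mathrm{Fix}(zz')$ and $K=K_F$, a group of odd order. We claim that $g$ preserves $F$.

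The involution $z$ acts freely on the homology circle $Y=M-\mathrm{Fix}(g)$. By the Gysin sequence and finite dimensionality, $H^2(Y/z;\mathbb Z_2)=0$. So $Y$ contains no 2-sphere on which $z$ is antipodal (the Borsuk–Ulam argument). Hence $F$ meets $\mathrm{Fix}(g)$ in a point $q$, and $\Delta=\langle K,K^g\rangle$ lies in $G_q\subset \mathrm{SO}(4)$.

Now $z$ inverts $K$ and $K^g$, so it normalizes $\Delta$. The group $\Delta$ does not contain $-I$, which would be its only point involution and would commute with $z$. So $\Delta$ embeds in $\mathrm{SO}(3)\times \mathrm{SO}(3)$. Each projection is generated by elements of odd order, and hence is cyclic, $\mathbb A_4$ or $\mathbb A_5$.

Suppose that a projection $\bar\Delta$ is $\mathbb A_4$ or $\mathbb A_5$. Its kernel is a group of unit quaternions without $-1$, so it is the largest normal subgroup of odd order in $\Delta$. Thus $z$ acts on $\bar\Delta$. It centralizes a Sylow 2-subgroup, so it acts as conjugation by an element $v$ of this four-group. All commutators $z^\delta z$ have odd order, which forces $v=1$. But $z$ inverts the generators of $\bar\Delta$, a contradiction.

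So $\Delta$ is abelian and $K^g\subseteq G_F$. The central element $\rho(z)=-I$ inverts the group $\rho(K^g)$ of odd order. Hence $K^g=K$, which proves the claim.

One of $g$ and $gz$ therefore lies in $G_F^+$. It commutes with $zz'$ and $z$, and so with $z'$. If $g$ has odd order, this element is always $g$, and $g$ is central in $G=\langle D\rangle$. So $g$ is an involution and
$$D\subseteq C(g)\cup C(gz).$$

Choose $z_1\in D-C(gz)$ and $z_2\in D-C(g)$; both differ from $z$. Then $g$ commutes with $z_1$ and fixes its poles by $(*)$, so also $D\subseteq C(g)\cup C(gz_1)$. Thus $z_2$ commutes with $gz$ and $gz_1$, and hence with the rotation $zz_1$ of odd order. With respect to its sphere, $z_2=(-I,\text{half-turn})$ and $z=(\text{reflection},-I)$. These commute, a contradiction.

So no rotation fixes $x$, and every nontrivial element of $G_x$ fixes exactly $x$ and $y$. Suppose that some element maps $x$ to $y$. It centralizes $z$, and we may take it of 2-power order. Its square fixes $x$, $y$ and a third point, so it is an involution, contrary to $(*)$.

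Hence $y$ is not in the orbit of $x$, and $G$ acts on this orbit as a Frobenius group. This contradicts simplicity. ∎

**3.5 Lemma.** *The case $r=5$ does not occur.*

*Proof.* Suppose that $r=5$, and call a set of five commuting point involutions a *frame*. Any two commuting point involutions lie in a frame. By Sylow's theorem, the frames containing $z\in D$ are conjugate under $C(z)$. Since $D$ is a single class, the stabilizer of a frame is transitive on it. Fix a frame $X=\{z_1,\dots,z_5\}$, and put $E=\langle X\rangle$.

*Step 1. For $t=z_iz_j$ with $i\neq j$, we have $D\cap C(t)=X$.*

Take $t=z_1z_2$. By Lemma 3.2, only $z_1$ and $z_2$ are antipodal on $\mathrm{Fix}(t)$. The other elements of $D\cap C(t)$ have the form $(-I,h)$, where $h$ runs through a $\rho(C(t))$-invariant set $H$ of half-turns. This set contains the involutions of the four-group $V$ defined by $z_3,z_4,z_5$. No product of two elements of $H$ has even order greater than two.

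Suppose that there is an $h\in H-V$. Then $\langle H\rangle$ is dihedral of order greater than four, $\mathbb S_4$ or $\mathbb A_5$. In the dihedral case, the product of $h$ with one of the two noncentral involutions of $V$ has even order greater than two. In $\mathbb S_4$, the set $H$ contains a transposition and all double transpositions, which gives a product of order four.

So $\rho(C(t))=\mathbb A_5\times\{\pm I\}$, and $N(E)\cap C(t)$ induces exactly the cyclic permutations of $z_3,z_4,z_5$. Then $N(E)$ induces on $X$ a transitive group containing a 3-cycle, and hence also the permutation $(12)(34)$. An element inducing this permutation centralizes $t$, a contradiction. This proves Step 1.

Consequently two commuting point involutions lie in exactly one frame, and an element of $D-X$ commutes with at most one element of $X$.

*Step 2. If $z\in D-X$ commutes with neither $z_i$ nor $z_j$, and $t=z_iz_j$ with $i\neq j$, then $z^t$ commutes with $z$.*

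Otherwise $zz^t=(zt)^2$ has odd order $n>1$. As $z$ and $t$ are not conjugate, $zt$ has order $2n$. The involution $c=(zt)^n$ is central in $\langle z,t\rangle$, and $ct$ is conjugate to $z$. By Step 1, $ct\in X$, so $c\in E$. Since $c$ commutes with $z$, Step 1 shows that it is not a rotation. So $t=c\cdot ct$ is a product of two elements of $X$, and $c\in\{z_i,z_j\}$. This is a contradiction.

It follows that *every $z\in D-X$ commutes with exactly one element of $X$.* Indeed, if $z$ commutes with neither $z_1$ nor $z_2$, then $t=z_1z_2$ preserves the frame through $z$ and $z^t\neq z$. It fixes one of its five elements, and this element lies in $X$ by Step 1.

*Step 3. Each point involution lies in exactly three frames.*

Since $E$ is not normal, $D\neq X$. So by Step 2 and Lemma 3.3, $z=z_5$ lies in more than one frame. For a frame $Y\ni z$, let $Q_Y$ be generated by the products of two elements of $Y-\{z\}$. It consists of $1$, $z$ and six rotations, and it fixes a pole $x$ of $z$. Its image under $G_x\to \mathrm{SO}(3)\times \mathrm{SO}(3)$ is the graph of an isomorphism between two four-groups.

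Let $Y\neq Y'$ be frames through $z$. By Step 2, a rotation in $Q_Y$ maps each $z'\in Y'-\{z\}$ to an element commuting with $z'$ and $z$, hence to an element of $Y'$. So $Q_Y$ and $Q_{Y'}$ normalize each other, and $Q_Y\cap Q_{Y'}=\langle z\rangle$ by Step 1. Their images therefore commute and intersect trivially.

A four-group is its own centralizer in $\mathrm{SO}(3)$. So all the images are graphs of isomorphisms between the same two four-groups $V_1$ and $V_2$, and no two of these isomorphisms agree on an involution. There are thus at most three frames through $z$.

Take $z'\ne z$ in a frame through $z$ other than $X$. Put $F=\mathrm{Fix}(z_1z')$ and $K=K_F$, a group of odd order. Since $z$ centralizes $z_1z'$, it centralizes $K$, and so $K\subseteq G_x$. The group $K$ permutes the $Q_Y$, so it embeds in the normalizer $\mathbb S_4$ of $V_1$. Hence $|K|=3$. As $K$ conjugates $z_1$ to $z'$, it moves $X$. This proves Step 3.

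By Steps 2 and 3, $|D|=5+5\cdot2\cdot4=45$. So every orbit of a Sylow 3-subgroup on the class $D$ has length divisible by nine. But a Sylow 3-subgroup containing $K$ is abelian, so it preserves $F$ and the set $z_1K$ of the three involutions antipodal on $F$. This is a contradiction. ∎

Lemmas 3.3–3.5 prove Proposition 3.1.

*Proof of Theorem 1.1.* We count the elements of $G$. The *density* of a subset $Y$ is $|Y|/|G|$.

*Step 1: elements of even order.* The order of $G$ is even, since otherwise Lemma 2.2 c), applied to a Sylow subgroup, would contradict (T1). Let $t$ be a central involution of $S$, with sphere $F$. Put $C=C(t)=G_F$ and $C^+=G_F^+$.

No element of $C$ has the form $(I,\text{half-turn})$, since its product with $t$ would be a point involution. So $\ker\nu$ has odd order, $C^+$ has cyclic Sylow 2-subgroups, and $t$ is its only involution. By (T1), the elements of odd order of $C$ form a normal subgroup $O$, with $|C|=|O||S|$. By Lemma 3.2, $O$ embeds in $\mathrm{SO}(3)$, so it is cyclic.

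By (T2) applied to $\nu$, we have $S\not\subseteq C^+$, so $S$ is not cyclic. By (T2) applied to $\det\nu$, every involution is conjugate to $t$.

The elements having $t$ as a power are the $|C|/2-|O|$ elements of even order in $C^+$. So the elements of even order in $G$ have density $1/2-1/|S|$, and
$$\text{the elements of odd order have density }\ \frac12+\frac1{|S|}.\tag{1}$$

*Step 2: elements of odd order.* Let $\mathcal A$ be the set of maximal abelian subgroups of odd order. Call an element $g\ne1$ of odd order *exceptional* if $L(g)$ is $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$. By Lemma 2.2 a), such an element is a rotation. If $g$ is not exceptional, $C(g)$ has an abelian subgroup of index at most two. Its elements of odd order then form the unique member of $\mathcal A$ containing $g$.

Call $A\in\mathcal A$ *isolated* if $C(g)=A$ for all $1\ne g\in A$. Any other member contains a nontrivial element of even centralizer order, and so meets a conjugate of $O$ nontrivially. An isolated member intersects all other members trivially and contains a Sylow $p$-subgroup for each prime $p$ dividing its order. Its order is therefore prime to that of every nonconjugate member.

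Let $A_1,\dots,A_n$ represent the classes of isolated members, and put $a_i=|A_i|$ and $w_i=|N(A_i):A_i|$. By Lemma 2.2 c) and (T1), $w_i$ is 2 or 4. The group $N(A_i)/A_i$ acts freely on $A_i-\{1\}$, so $a_i\equiv1\pmod{w_i}$. If $w_i=4$ this group is cyclic, since an involution acting freely inverts $A_i$; then $|S|\ge8$.

The nontrivial elements of the isolated members have density
$$\sigma=\sum_{i=1}^n\frac{a_i-1}{w_ia_i}.$$
The possible terms are $\frac13,\frac25,\frac37,\ldots<\frac12$ for $w_i=2$, and $\frac15,\frac29,\frac3{13},\ldots<\frac14$ for $w_i=4$.

*Step 3: there are no exceptional elements.* Suppose that $g$ is one. Let $H$, $H^+$ and $K$ be the groups $G_{F'}$, $G_{F'}^+$ and $K_{F'}$ of its sphere $F'$. By Lemma 3.2, $k=|K|$ is odd.

We have $H\ne H^+$. Otherwise take $x\in K$ of prime order and a Sylow subgroup $P\ni x$. Then $N(\langle x\rangle)=C(x)$, so by Lemma 2.2 c), $x$ has at most two conjugates under $N(P)$, and they generate different subgroups. Their product contradicts (T1).

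No element is antipodal on $F'$, so $\det\rho\cdot\rho$ embeds $H/K$ in $\mathrm{SO}(3)$, with $L(g)$ as a subgroup of index two. Hence $H^+/K\cong\mathbb A_4$ and $H/K\cong\mathbb S_4$.

We may assume that $t\in H^+$. Then $K\subseteq O\subseteq C(K)=H^+$. No element of order three in $\mathbb A_4$ commutes with an involution, so $O=K$. It follows that $S\subseteq H$ and $|S|=8$. It also follows that the exceptional elements are the nontrivial elements of the conjugates of $K$, and so have density $(k-1)/24k$.

The non-isolated members of $\mathcal A$ are conjugate to the preimage $A$ of a subgroup of order three of $H^+/K$. Here $|A|=3k$ and $|N(A)\cap H|=6k$. By maximality, $A$ contains every conjugate of $K$ which it meets nontrivially. Let $\theta$ be the density of the nontrivial, nonexceptional elements in the conjugates of $A$. By (1),
$$\frac58=\frac1{|G|}+\frac{k-1}{24k}+\theta+\sigma .$$

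If $A$ contains no other conjugate of $K$, then $N(A)\subseteq H$ and $\theta=2k/6k$. This gives $\sigma=\frac14+\frac1{24k}-\frac1{|G|}$, so $\frac14\le\sigma<\frac13$. No sum of the possible terms lies in this range.

Otherwise $k=3$, and $A\cong(\mathbb Z_3)^2$ is a Sylow subgroup. Its two subgroups generated by rotations are conjugate in $N(A)$ by (T1), so $|N(A)|=36$ and $\theta=4/36$. Thus
$$\sigma=\frac{35}{72}-\frac1{|G|},\qquad |G|=72\,a_1\cdots a_n,\qquad a_i\ge5 .$$
Since $\frac14\le\sigma<\frac12$, either $n=2$ and $w_1=w_2=4$, or $n=1$ and $w_1=2$.

In the first case the equation becomes $18(a_1+a_2)=a_1a_2+1$, which is impossible modulo four. In the second case it gives $a_1=35$ and $|G|=2520$. Then $G$ has $2520/24=105$ involutions. But the 36 conjugates of $A_1$ contain $36\cdot34$ nontrivial elements, each a product of two involutions in 35 ways, and $36\cdot34\cdot35>105^2$. This proves Step 3.

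*Step 4: the order of $G$.* Distinct members of $\mathcal A$ now intersect trivially. If $O\ne1$, let $A_0$ be the member containing $O$; if $O=1$, put $A_0=1$. Put $c=|A_0||S|$.

Every non-isolated member is conjugate to $A_0$. If $A_0\ne1$, then $S$ normalizes $A_0$. Moreover $N(A_0)/A_0$ is a 2-group, by Lemma 2.2 c) and because $C(x)/A_0$ is a 2-group for $1\neq x\in A_0$. So $|N(A_0)|=c$.

In either case, the nontrivial elements of the conjugates of $A_0$ have density $1/|S|-1/c$. Now (1) becomes
$$\sigma=\frac12+\frac1c-\frac1{|G|},\qquad |G|=c\,a_1\cdots a_n.\tag{2}$$
In particular $\frac12\le\sigma<\frac12+\frac1c\le\frac34$, and so $n\ge2$.

Suppose that all $w_i$ equal 2. Since $\frac13+\frac37>\frac34$, we have $n=2$ and $\{a_1,a_2\}=\{3,5\}$. Then (2) gives $c=4$ and $|G|=60$.

Suppose that some $w_i$ equals 4. Then 8 divides $c$, and $\sigma<\frac58$. Since $\frac15+\frac29+\frac3{13}>\frac58$, we have $n=2$. Since $\sigma\ge\frac12$, we may assume that $w_1=2$ and $w_2=4$. Equation (2) reads
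$$\frac c4\,(a_1a_2-2a_2-a_1)=a_1a_2-1 .$$
If $a_1=3$, the left side is divisible by four and the right side is not. Both $\frac37+\frac15$ and $\frac25+\frac3{13}$ exceed $\frac58$, and $a_1$ and $a_2$ are coprime. So $a_1=5$ and $a_2=9$, which gives $c=8$ and $|G|=360$.

Hence $G$ is isomorphic to $\mathbb A_5$ or $\mathbb A_6$. ∎

## 4. Proof of Theorem 1.2

Now let $G$ be nonsolvable. We need one more consequence of Section 2.

**4.1 Lemma.** *If the three involutions of a four-group $V$ are rotations, then $C(V)/V$ embeds in $\mathrm O(2)$.*

*Proof.* Apply Lemma 2.1 to the sphere of one of the involutions. The other two have the form (reflection, reflection), so $\rho(C(V))\subseteq \mathrm O(2)\times \mathrm O(1)$. The kernel of the resulting map $C(V)\to \mathrm O(2)$ is $V$. ∎

*Proof of Theorem 1.2.* Suppose that $G$ preserves a pair of points. Then a subgroup of index at most two is a nonsolvable subgroup of $\mathrm{SO}(4)$. By [DV], such a group is $\mathbb A_5$, $\mathbb A_5\times\mathbb Z_2$, or $\mathbb A_5^*\times_{\mathbb Z_2}C$ for a finite group $C$ of unit quaternions. So c) holds.

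Suppose that $G$ preserves the sphere $F$ of a rotation. Then $G_F^+\subset \mathrm{SO}(2)\times \mathrm{SO}(3)$ is the product of a cyclic group and $\mathbb A_5$, and c) holds again.

We may therefore assume that $G$ preserves no such set. Let $T$ be a minimal normal subgroup.

Suppose that $T$ is abelian. By Lemma 2.2 c) and our assumption, $T$ is an elementary abelian 2-group and $G$ has no central involution. If $T$ contains no point involution, then $\nu$ is injective on $T$ for the sphere of any of its involutions. So $T$ is a four-group, and $G$ is solvable by Lemma 4.1, a contradiction.

Thus $T$ contains point involutions. Their product is central in $G$, so it is trivial, and by Lemma 2.4 there are five of them. They generate $T\cong(\mathbb Z_2)^4$, and $G/T$ permutes them faithfully. This is case a).

Suppose that $T$ is nonabelian. By Theorem 1.1, a simple factor $T_0$ of $T$ is $\mathbb A_5$ or $\mathbb A_6$. The involutions of a four-group in $T_0$ are conjugate, so they are rotations by Lemma 2.3 b). By Lemma 4.1, $C(T_0)$ is cyclic or dihedral, and hence $T=T_0$. If $T\cong\mathbb A_5$, then $T\times C(T)$ has index at most two, and c) holds.

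Finally let $T\cong\mathbb A_6$. By the first two paragraphs, $T$ preserves the fixed point set of no nontrivial element. So $C(T)=1$ and $G\subseteq\mathrm{Aut}(\mathbb A_6)$. By Lemma 2.2 c), some but not all elements of order three in $T$ are rotations. Hence $G$ preserves each of the two classes of such elements, and $G\subseteq\mathbb S_6$. This is case b). ∎

## References

[As] M. Aschbacher, *On finite groups generated by odd transpositions I.* Math. Z. 127, 45–56 (1972)

[Be] H. Bender, *Finite groups with large subgroups.* Illinois J. Math. 18, 223–228 (1974)

[Bo] A. Borel, *Seminar on Transformation Groups.* Annals of Mathematics Studies 46, Princeton University Press 1960

[Br] G. Bredon, *Introduction to Compact Transformation Groups.* Academic Press 1972

[BSW] R. Brauer, M. Suzuki, G. E. Wall, *A characterization of the one-dimensional unimodular projective groups over finite fields.* Illinois J. Math. 2, 718–745 (1958)

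[CKS] W. Chen, S. Kwasik, R. Schultz, *Finite symmetries of $S^4$.* arXiv:1412.5901

[Co] F. N. Cole, *Simple groups as far as order 660.* Amer. J. Math. 15, 303–315 (1893)

[DV] P. Du Val, *Homographies, Quaternions and Rotations.* Oxford University Press 1964

[GH] D. Gorenstein, K. Harada, *Finite groups whose 2-subgroups are generated by at most 4 elements.* Mem. Amer. Math. Soc. 147 (1974)

[Gl] G. Glauberman, *Central elements in core-free groups.* J. Algebra 4, 403–420 (1966)

[I1] I. M. Isaacs, *Finite Group Theory.* American Mathematical Society 2008

[I2] I. M. Isaacs, *Character Theory of Finite Groups.* Academic Press 1976

[MeZ1] M. Mecchia, B. Zimmermann, *On finite simple and nonsolvable groups acting on homology 4-spheres.* Topology Appl. 153, 2933–2942 (2006)

[MeZ2] M. Mecchia, B. Zimmermann, *On finite groups acting on homology 4-spheres and finite subgroups of* SO(5). Topology Appl. 158, 741–747 (2011)

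[Z] B. Zimmermann, *On finite groups acting on spheres and finite subgroups of orthogonal groups.* Sib. Electron. Math. Rep. 9, 1–12 (2012)
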